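\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Clf}{\operatorname{Clf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\rk}{\operatorname{rk}}
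\renewcommand{\Vec}{\operatorname{Vec}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Optimal Curvature Bound for Fundamental Domains of Clifford-Bianchi Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Ocal$ be an order, stable under reversal, in the rational Clifford algebra of a positive definite form in $n-1$ variables, and let $D$ be the discriminant of its lattice of Clifford vectors. Dupuy, Hilado, Ingalls and Logan obtain a fundamental domain for $\PSL_2(\Ocal)$ on $\Hcal^{n+1}$ by removing infinitely many hemispheres, called bubbles, and they ask for an a priori bound on the curvature of those that are needed. We prove the bound $n^{Cn}D$, where $C$ is an absolute constant.

The bound is optimal in both variables. In each dimension, curvature of order $D$ occurs for every Clifford order and for infinitely many maximal orders, and the factor $n^{Cn}$ cannot be replaced by $n^{o(n)}$. For Bianchi groups our theorem removes the logarithmic factor from the best previous general bound, due to Martin.
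\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the size of the sides of the standard fundamental domain of a Clifford-Bianchi group $\PSL_2(\Ocal)$. These groups act on hyperbolic space $\Hcal^{n+1}$, and for $n=2$ they are the Bianchi groups. Dupuy, Hilado, Ingalls and Logan \cite[\S7]{DHIL} extended Swan's fundamental domain \cite{Swan} to all $n$. They proved that it has finitely many sides, but their proof does not say where to stop looking for them, and they ask for a bound in terms of the discriminant \cite[\S16.2]{DHIL}. We give such a bound and show that it is optimal.

The bound is stated in \S\ref{ss:upper} and its optimality in \S\ref{ss:lower}. In \S\ref{ss:method} we outline the proofs, and in \S\ref{ss:history} we discuss earlier work.

\subsection{An Effective Fundamental Domain}\label{ss:upper}

Let $n\geq2$. Let $\CC_n$ be the real Clifford algebra on anticommuting square roots $i_1,\dots,i_{n-1}$ of $-1$, and let $V=\RR+\RR i_1+\dots+\RR i_{n-1}$ be its Euclidean space of Clifford vectors. For positive integers $d_1,\dots,d_{n-1}$ put $\gamma_j=\sqrt{d_j}\,i_j$ and $K=\QQ[\gamma_1,\dots,\gamma_{n-1}]$. The ring $\ZZ[\gamma_1,\dots,\gamma_{n-1}]$ is the \emph{Clifford order}.

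Let $\Ocal\subset K$ be an order which is \emph{$*$-stable}, that is, closed under reversal. Put $\Lambda=\Vec(\Ocal)=\Ocal\cap V$, and let
\[
D=D(\Ocal)
\]
be the determinant of the form $\ip{y}{z}=y\bar z+z\bar y$ on $\Lambda$. For $n=2$ this is the absolute value of the discriminant of $\Ocal$. For the Clifford order it is $2^nd_1\cdots d_{n-1}$, and it is at most this for every order containing the Clifford order.

Let $\SL_2(\CC_n)$ be Vahlen's group, as in \cite[\S1.1]{DHIL}, and let $\SL_2(\Ocal)=\SL_2(\CC_n)\cap M_2(\Ocal)$. The group $\Gamma=\PSL_2(\Ocal)$ acts on $\Hcal^{n+1}=\{z+ti_n: z\in V,\ t>0\}$ by $x\mapsto(ax+b)(cx+d)^{-1}$. A pair $(c,d)$ is \emph{unimodular} if it is the bottom row of an element of $\SL_2(\Ocal)$.

\begin{definition}
The \emph{bubble} of a unimodular pair with $c\neq0$ is the hemisphere $|cx+d|=1$. Its \emph{curvature} is $|c|$. The \emph{bubble domain} $B$ is the set of $x$ with $|cx+d|\geq1$ for all unimodular pairs. \emph{Swan's number} $S(\Ocal)$ is the largest curvature of a bubble containing a side (a face of codimension one) of $B$.
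\end{definition}

Let $\Gamma_\infty$ be the stabilizer of $\infty$. Let $F\subset V$ be an open fundamental domain for $\Gamma_\infty$ whose closure is a compact convex polytope.

\begin{theorem}[Effective Fundamental Domain]\label{thm:main}
There is an effectively computable absolute constant $C$ such that, for every $n\geq2$ and every $*$-stable order $\Ocal$, each bubble that meets $B$ has curvature at most $n^{Cn}D$. In particular
\[
S(\Ocal)\leq n^{Cn}D.
\]
The set
\[
\bigl\{x=z+ti_n:\ z\in F,\ \ |cx+d|>1\text{ for all unimodular $(c,d)$ with }0<|c|\leq n^{Cn}D\bigr\}
\]
is an open fundamental domain for $\Gamma$, and $\Gamma$ is generated by $\Gamma_\infty$ and the matrices with $|c|\leq n^{Cn}D$.
\end{theorem}

Only pairs with $-c^{-1}d$ within distance $1$ of $F$ matter here, so the list of inequalities is finite and known in advance. There is no hypothesis on the cusps of $\Gamma$, and $\Ocal$ need not be maximal. Nor need it be closed under Clifford conjugation, as is assumed in \cite[\S7]{DHIL}.

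\subsection{Optimality}\label{ss:lower}

\begin{theorem}[Optimality]\label{thm:sharp}
For each $n\geq2$ there is a constant $c_n>0$ with the following properties.
\begin{enumerate}
\item Every Clifford order $\Ocal=\ZZ[\gamma_1,\dots,\gamma_{n-1}]$ satisfies $S(\Ocal)\geq c_nD$. Thus $S(\Ocal)\asymp_n d_1\cdots d_{n-1}$.
\item There are $*$-stable maximal orders with $D\to\infty$ and $S(\Ocal)\geq c_nD$.
\end{enumerate}
Moreover, there is an absolute constant $c>0$ such that:
\begin{enumerate}
\item[3.] For each sufficiently large $n$ there are Clifford orders with $D\to\infty$ and $S(\Ocal)\geq n^{cn}D$.
\end{enumerate}
\end{theorem}

So the supremum of $S(\Ocal)/D(\Ocal)$ in dimension $n$ lies between $n^{cn}$ and $n^{Cn}$ for large $n$.

\begin{remark}
The theorems give the worst case in $D$ and $n$, and the order of magnitude for each Clifford order. They do not determine $S(\Ocal)$ for every individual order. It can be much smaller than $D$: see \eqref{eq:martin} with $D$ prime.
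\end{remark}

\subsection{Outline of the Proofs}\label{ss:method}

For large $n$ the bottom rows $(c,d)$ lie on a variety cut out by many quadrics, so one cannot add them as one does for Bianchi groups. In \S\ref{s:dict} we replace them by Lagrangian sublattices of an even unimodular lattice $M$ of signature $(n+1,n+1)$. Unimodularity becomes transversality to a fixed sublattice modulo every prime, and $|cx+d|^2$ becomes a covolume. The lattice $M$ has discriminant $1$, so $D$ does not enter its reduction theory.

In \S\ref{s:round} we move a Lagrangian by an alternating matrix and choose the entries one at a time with a sieve. Each entry has to avoid only primes controlled by the geometry at its own scale. This is why no power of $\log D$ survives. Theorem~\ref{thm:main} is deduced in \S\ref{s:upper}, and Theorem~\ref{thm:sharp} in \S\ref{s:lower}.

\subsection{Previous Work on Swan's Number}\label{ss:history}

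The closest earlier result is due to Martin \cite{Martin}, for $n=2$ and $\Ocal$ maximal. Let $D'$ be the largest absolute value of a proper divisor of $D$ in $\Ocal$, and let $J=(\log D/\log\log D)^{4.27}$. He proves
\begin{equation}\label{eq:martin}
\max\Bigl(\frac{D'}8,\frac{\sqrt D-2}{\sqrt3}\Bigr)<S(\Ocal)\ll J\max\bigl(D',J\sqrt D\bigr).
\end{equation}
This improved bounds of order $D^3$ or worse coming from work of Swan and Yao; see the introduction of \cite{Martin}. For even $D$ it gives $D/16<S(\Ocal)\ll JD$, and Theorem~\ref{thm:main} closes this gap. When $D$ has no small prime factor, \eqref{eq:martin} is the better bound. We owe two ideas to Martin's paper: enforcing coprimality with a two-dimensional sieve, and producing small bubbles from a small ramified prime.

For $n\geq3$ we know of no earlier bound for $S(\Ocal)$ in terms of the discriminant. Reduction theory for these groups goes back to Elstrodt, Grunewald and Mennicke \cite{EGM88}, and many examples are computed in \cite{DHIL}. Li and Margulis \cite{LM} give polynomial bounds for generators of integral orthogonal groups, which is a related but different problem.

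Several tools below are standard. The gluing construction is Nikulin's \cite{Nikulin}. Passing to a unimodular lattice to identify a spin group is as in \cite[\S2]{MP}. The use of a lowest isotropic subspace follows Schlickewei \cite{Schlickewei} and Vaaler \cite{Vaaler}. Our cyclic Lagrangians are a form of Kneser's cyclic neighbors (see \cite{Chenevier}), and rounding one coordinate at a time is Babai's method \cite{Babai}.

\section{Bubbles and Lagrangians}\label{s:dict}

Let $\delta$ be the Euclidean covolume of $\Lambda$, so that $\delta^2=2^{-n}D$, and let $\Lambda^\#$ be the dual of $\Lambda$ for $\ip{\cdot}{\cdot}$. An element $c\in\Ocal$ which is a product of Clifford vectors has $|c|^2\in\ZZ$, because $|c|^2$ is rational and $|c|^{2^{n-1}}$ is the determinant of multiplication by $c$ on $\Ocal$. The ring $\ZZ[\Lambda]\subset\Ocal$ is the even Clifford algebra of the quadratic lattice $(\Lambda,|\cdot|^2)$. It is a $*$-stable order whose lattice of vectors is again $\Lambda$. We put $\Gamma_0=\PSL_2(\ZZ[\Lambda])\subset\Gamma$.

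\subsection{The Lorentzian Lattice}

Let $L=\ZZ\times\Lambda\times\ZZ$ with the form $Q(a,b,c)=|b|^2-ac$. Write $\ip{\cdot}{\cdot}$ for the polar form of $Q$, and $[y,y']=-\ip{y}{y'}$. To $x=z+ti_n$ attach the vector $X=t^{-1}(|z|^2+t^2,z,1)$. These vectors span the \emph{future cone}. The group $\SL_2(\CC_n)$ acts by isometries on $L_\RR$, viewed as Hermitian matrices, and $x\mapsto X$ is equivariant \cite[\S3]{EGM88}, \cite[\S7.3]{DHIL}. With $w_\infty=(1,0,0)$ and $\hat\eta=(|\eta|^2,\eta,1)$ for $\eta\in V$, we have $[X,X']=2\cosh\operatorname{dist}(x,x')$ and
\begin{equation}\label{eq:coords}
[X,w_\infty]=\frac1t,\qquad [X,\hat\eta]=\frac{|z-\eta|^2+t^2}{t},\qquad [\hat\eta,w_\infty]=1,\qquad [\hat\eta,\hat\eta']=|\eta-\eta'|^2.
\end{equation}
A \emph{cusp vector} is a primitive isotropic vector of $L$ in the closure of the future cone. Two distinct cusp vectors satisfy $[v,v']\geq1$.

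If $g\in\Gamma$ has bottom row $(c,d)$ and $w=g^{-1}w_\infty$, then $[X,w]=|cx+d|^2/t$ and $[w,w_\infty]=|c|^2$. So the bubble of $(c,d)$ is given by $[X,w]=[X,w_\infty]$, and its curvature is $[w,w_\infty]^{1/2}$. It follows that any two vectors of $\Gamma w_\infty$ have integral pairing. The vectors $w_\infty$ and $\hat b$, $b\in\Lambda$, lie in $\Gamma w_\infty$ and span $L$. Hence
\begin{equation}\label{eq:integral}
\ip{L}{gL}\subset\ZZ\qquad(g\in\Gamma).
\end{equation}
We do not need to know whether $\Gamma$ preserves $L$. Define
\[
\Psi(x)=\min_{w\in\Gamma w_\infty}[X,w],\qquad \Psi_0(x)=\min_{w\in\Gamma_0w_\infty}[X,w]\geq\Psi(x).
\]
The minima exist because $|cx+d|^2$ is a positive definite form on the lattice $\Ocal^2$. We call $w$ \emph{minimal at $x$} if it attains $\Psi(x)$. The set where $gw_\infty$ is minimal is $gB$. These convex sets form a locally finite tiling of $\Hcal^{n+1}$. If the tiles of $w$ and $w'$ share a side, then $[w,w']\leq S(\Ocal)^2$.

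\subsection{The Unimodular Lattice}

Define
\[
M=\{(a,b,c;z): a,c\in\ZZ,\ b,z\in\Lambda^\#,\ b-z\in\Lambda\},\qquad Q(a,b,c;z)=|b|^2-ac-|z|^2 .
\]
This is an even unimodular lattice of signature $(n+1,n+1)$. It contains $L$ and the negative definite lattice $P=\{(0;z):z\in\Lambda\}$ as orthogonal complements of each other. Put $\pr(y;z)=z$. For $z\in V$ we abbreviate $(0,z,0)$ to $z$. Isometries of $L_\RR$ are extended by the identity on $P_\RR$.

\begin{lemma}\label{lem:group}
The group $\Gamma_0$ consists of the isometries of $M$ that fix $P$ pointwise, have determinant $1$, and preserve the future cone.
\end{lemma}
\begin{proof}
By \cite[Proposition 4.1]{EGM87} or \cite[\S2.11]{DHIL}, there is an algebra isomorphism $M_2(K)\cong\Clf(L_\QQ)_+$ which carries $\SL_2(K)$ onto $\Spin(L_\QQ)$, compatibly with the actions on $L_\QQ$. It carries $\left(\begin{smallmatrix}b&a\\c&\bar b\end{smallmatrix}\right)$ to the product $(a,b,c)\cdot(0,-1,0)$. For $(a,b,c)\in L$ these elements generate $M_2(\ZZ[\Lambda])$ and $\Clf(L)_+$ respectively. Thus $\SL_2(\ZZ[\Lambda])=\Spin(L_\QQ)\cap\Clf(L)$. An element of this group is a unit of $\Clf(M)$ commuting with $P$, so it preserves $M=M_\QQ\cap\Clf(M)$ and fixes $P$.

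Conversely, an isometry as in the statement is conjugation by a product $s$ of an even number of vectors of $L_\QQ$. We have $ss^*>0$ because the future cone is preserved. The element $s$ normalizes $\Clf(M)\cong M_{2^{n+1}}(\ZZ)$, so after scaling by a rational number it is a unit of this ring. Then $ss^*=1$ and $s\in\Clf(L_\QQ)\cap\Clf(M)=\Clf(L)$.
\end{proof}

A sublattice is \emph{isotropic} if $Q$ vanishes on it. A \emph{Lagrangian} is a primitive isotropic sublattice of rank $n+1$. For a primitive sublattice $U$, let $\omega_U$ generate $\bigwedge^{\rk U}U$. Define a linear map $\w:\bigwedge^{n+1}M\to L$ by
\[
\ip{\w(\omega)}{y}\,\omega_M=\omega\wedge\omega_P\wedge y\qquad(y\in M).
\]
For a Lagrangian $W$ put $\w(W)=\pm\w(\omega_W)$, with the sign that places it in the closed future cone. This is a nonzero vector of $(W+P)^\perp=W\cap L$. So $\w(W)=k(W)v$, where $v$ is the unique cusp vector in $W$ and $k(W)$ is a positive integer, the \emph{defect}. The defect is the index of $W+P$ in its saturation, which also equals $[\Lambda^\#:\pr W]$. A prime $p$ divides $k(W)$ exactly when $W$ and $P$ meet nontrivially in $M/pM$. We call $W$ \emph{good} if $k(W)=1$. For example,
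\[
W_\infty=\{(a,z,0;z):a\in\ZZ,\ z\in\Lambda^\#\}
\]
is good, and $\w(W_\infty)=w_\infty$.

\begin{lemma}\label{lem:good}
The orbit $\Gamma_0w_\infty$ is the set of vectors $\w(W)$ with $W$ good.
\end{lemma}
\begin{proof}
If $g\in\Gamma_0$, then $gW_\infty$ is good. Conversely, let $W$ be good and $w=\w(W)$. A complement $W'$ of $\ZZ w$ in $W$ maps isomorphically onto $\Hom(P,\ZZ)$. So $P+W'$ is unimodular, and its orthogonal complement is a hyperbolic plane containing $w$. The same holds for $W_\infty$. Matching dual bases gives an isometry of $M$ that fixes $P$ pointwise and sends $w_\infty$ to $w$. The reflection in $(0,1,0;0)$ preserves $M$ and fixes $P$ and $w_\infty$, so we may assume the determinant is $1$. Now apply Lemma~\ref{lem:group}.
\end{proof}

We use the following standard facts. If $U$ is primitive isotropic, then $M_U=(M\cap U^\perp)/U$ is again even unimodular. If $U$ has rank $n$, then $M_U$ is a hyperbolic plane, so $U$ lies in exactly two Lagrangians; we call them \emph{adjacent}. For Lagrangians $W$ and $E$, the parity of $\dim(W\cap E)$ is the same over $\QQ$ and over every $\FF_p$. It changes when $E$ is replaced by an adjacent Lagrangian.

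\subsection{Heights}

Fix $x\in\Hcal^{n+1}$. Let $\sigma$ be the isometry of $M_\RR$ which is $-1$ on $\RR X+P_\RR$ and $+1$ on the orthogonal complement. Define a Euclidean norm by
\[
\|(y;z)\|^2=\|(y;z)\|_x^2=\ip{(y;z)}{\sigma(y;z)}=\ip{y}{y}+\ip{y}{X}^2+4\cdot\tfrac12|z|^2 .
\]
Then $|\ip{u}{u'}|\leq\|u\|\|u'\|$, the lattice $M$ has covolume $1$, and $\|w\|=[X,w]$ for isotropic $w$ in the closed future cone of $L_\RR$. Put
\[
\eps(x)=\min\bigl(1,\ \min\{\|v\|_x: v\text{ a cusp vector}\}\bigr).
\]
The \emph{height} $\hgt(U)$ of a lattice is its covolume. For primitive isotropic $U$, the quotient norm on $M_U\otimes\RR$ is of the same kind as $\|\cdot\|$. In a hyperbolic plane with such a norm, the norms of the two isotropic basis vectors have product $1$. So adjacent Lagrangians satisfy
\begin{equation}\label{eq:adjacent}
\hgt(W)\hgt(W')=\hgt(W\cap W')^2 .
\end{equation}

The Euclidean complement of a real Lagrangian $W_\RR$ is $\sigma W_\RR$. Since $\sigma=-1$ on $P_\RR$, projection from $P_\RR$ to $\sigma W_\RR$ multiplies all lengths by $2^{-1/2}$. Also $\hgt(P)=\sqrt D$. Therefore
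\begin{equation}\label{eq:norm}
\|\w(W)\|=\|\omega_W\wedge\omega_P\|=\delta\,\hgt(W).
\end{equation}
In the form $\|\w(\omega)\|=\delta\|\omega\|$, this holds for the exterior product $\omega$ of any basis of a real Lagrangian. By Lemma~\ref{lem:good}, $\Psi_0(x)/\delta$ is the least height of a good Lagrangian.

Let $E_0$ be primitive isotropic with basis $u_1,\dots,u_\rho$, and let $W$ be a Lagrangian with $W\cap E_0=0$. Let $\overline W$ be the saturation of $(W\cap E_0^\perp)+E_0$, which is a Lagrangian. Contract $\omega_W$ with each of the forms $\ip{u_i}{\cdot}$, and then wedge with $\omega_{E_0}$. The result $\bar\omega$ satisfies
\begin{equation}\label{eq:project}
\bar\omega\in\ZZ\,\omega_{\overline W}\setminus\{0\},\qquad \|\bar\omega\|\leq\hgt(E_0)^2\hgt(W).
\end{equation}

\begin{lemma}\label{lem:lowest}
Let $U$ be primitive isotropic, and let $E$ be a Lagrangian of least height among those containing $U$.
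\begin{enumerate}
\item Every isotropic $u\in M\cap U^\perp$ with $\|u\|<1$ lies in $E$.
\item The Euclidean dual of $E/U$ has no nonzero vector of length less than $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
If a primitive $u$ as in (1) is not in $E$, then \eqref{eq:project} with $E_0=\ZZ u$ gives a lower Lagrangian containing $U$. A primitive vector in the dual of $E/U$ has length $\hgt(E_1)/\hgt(E)$, where $E_1\subset E$ is its kernel. This is at least $1$ by \eqref{eq:adjacent}.
\end{proof}

We also use two facts about the successive minima $\mu_1\leq\dots\leq\mu_r$ of a lattice of rank $r$. Their product is at most $r^{r/2}$ times the covolume (Minkowski). And $\mu_r$ times the minimum of the dual lattice is at most $r$ \cite{Ban}.

\section{The Rounding Lemma}\label{s:round}

All constants $C_0,C_1,\dots$ are absolute and effectively computable, as are the implied constants in \S\S\ref{s:round}--\ref{s:upper}.

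\subsection{A Sieve}

The following is a Jacobsthal-type bound; compare \cite[\S3]{Martin}.

\begin{lemma}\label{lem:sieve}
Let $h$ be a positive integer. Forbid at most two residue classes modulo each odd prime dividing $h$, and at most one class modulo $2$. Then every interval of length $(2+\log h)^{C_0}$ contains three integers that are not forbidden.
\end{lemma}
\begin{proof}
By the fundamental lemma of the sieve in dimension two \cite[Theorem 2.5]{HR}, there is an absolute $u\geq2$ such that, for large $y$, every interval of length $y^u$ contains $\gg y^u/(\log y)^2$ integers not forbidden by any prime below $y$. There are at most $\log_2h$ further primes, and each removes at most $4y^{u-1}$ integers. Take $y$ to be a large constant times $(2+\log h)^2$.
\end{proof}

\subsection{Moving a Lagrangian}\label{ss:move}

Fix $x$. Let $W$ and $E$ be Lagrangians and put $U=W\cap E$. Assume that $U\cap L=0$ and that $r=\rk E/U$ is at least $2$. Let $\mu_1\leq\dots\leq\mu_r$ be the successive minima of $E/U$. Choose $e_1,\dots,e_r\in E$ giving a basis of $E/U$ whose flag is that of a set of vectors attaining the minima. The Gram--Schmidt lengths $\lambda_i$ of this basis satisfy
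\begin{equation}\label{eq:GS}
\lambda_i\leq\mu_i,\qquad \lambda_{s+1}\cdots\lambda_r\geq r^{-r/2}\mu_{s+1}\cdots\mu_r\quad(0\leq s\leq r).
\end{equation}
Let $N$ be the index of the image of $W$ in $\Hom(E/U,\ZZ)$, and choose $f_i\in W_\QQ$ dual to the $e_i$.

For an alternating $r\times r$ matrix $A=(a_{ij})$, the map $\tau_A(y)=y+\sum_{i,j}a_{ij}\ip{y}{e_i}e_j$ is an isometry. It preserves $M$ if $A$ is integral. Put $W_A=\tau_AW$ and, for $0\leq s\leq r$,
\[
\omega_s=N\,\omega_U\wedge e_1\wedge\dots\wedge e_s\wedge\bigwedge_{i>s}\Bigl(f_i+\sum_{j>s}a_{ij}e_j\Bigr).
\]
Each $\omega_s$ represents a Lagrangian, and $\omega_0=\pm\tau_A\omega_W$. So $\omega_0$ is a polynomial with integral coefficients in the variables $a_{ij}$, $i<j$. Each variable occurs in two factors, so $\omega_0$ has degree at most $2$ in each. For even $s$,
\begin{equation}\label{eq:coeff}
\pm\omega_s\text{ is the coefficient of }\prod_{l\leq s/2}a_{l,\,l+s/2}^2\text{ in }\omega_0 .
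\end{equation}

Let $\hat e_i$ be the orthonormalization of the $e_i$ in $M_U\otimes\RR$. Then $W_A/U$ is spanned over $\RR$ by vectors $\sigma\hat e_i+\sum_j\beta_{ij}\hat e_j$, where $\beta=\beta(A)$ is alternating. The difference $\beta(A)-\beta(0)$ is the matrix of $\sum_{k<l}a_{kl}e_k\wedge e_l$ in the basis $\hat e_i\wedge\hat e_j$. Hence, for $i<j$,
\begin{equation}\label{eq:triangular}
\beta_{ij}=\lambda_i\lambda_ja_{ij}+\bigl(\text{an affine function of the lexicographically larger $a_{kl}$}\bigr).
\end{equation}
If $\beta_{>s}$ denotes the block $(\beta_{ij})_{i,j>s}$, then
\begin{equation}\label{eq:omegas}
\|\omega_s\|=N\hgt(E)\,(\lambda_{s+1}\cdots\lambda_r)^{-2}\det\bigl(1+\beta_{>s}^{\,T}\beta_{>s}\bigr)^{1/2}.
\end{equation}

\begin{lemma}[The Rounding Lemma]\label{lem:round}
Let $1\leq\rho\leq r$, and consider only matrices with $a_{ij}=0$ for $i,j>\rho$. Suppose that $k(W)$ is odd and that the polynomial $\w(\omega_0)$ is nonzero modulo every odd prime. Let $Z\geq3$ satisfy
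\[
Z\geq\mu_r,\qquad Z\geq N\delta\hgt(E)/\eps(x),\qquad Z\geq|\beta_{ij}(0)|\quad(i,j>\rho).
\]
Then there is such an integral $A$ for which $W_A$ is good and
\begin{equation}\label{eq:rounded}
|\beta_{ij}|\leq\mu_i\mu_j\bigl(n\log(Z^2/\mu_i)\bigr)^{C_1}\qquad(i\leq\rho,\ i<j).
\end{equation}
\end{lemma}
\begin{proof}
We give even values to the free variables in decreasing lexicographic order, ending with $a_{12}$. Then $W_A\equiv W$ modulo $2$, so $k(W_A)$ is odd. At each step we keep $\w(\omega_0)$, as a polynomial in the remaining variables, nonzero modulo every odd prime. For a given prime this forbids at most two classes for the current variable, since we need only keep one coefficient, of degree at most $2$ in that variable, from vanishing. We show that only the primes dividing a certain integer $h$ need attention.

\emph{Step 1 (variables other than $a_{12}$).}
Let the current variable be $a_{ij}\neq a_{12}$, and let $s$ be the even member of $\{i,i+1\}$. Then $\omega_s$ involves only variables that are already fixed, while the variables in \eqref{eq:coeff} are all still to come. So $\pm\w(\omega_s)$ remains a coefficient of the polynomial whatever value $a_{ij}$ takes. We let $h$ be the content of this nonzero isotropic vector of $L$. By \eqref{eq:norm}, $h\leq\delta\|\omega_s\|/\eps(x)$.

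\emph{Step 2 (the variable $a_{12}$).}
Put $q=\ip{\w(\omega_0)}{\w(\omega_2)}$. As a polynomial in $a_{12}$ we have $\w(\omega_0)=w_0+a_{12}w_1\pm a_{12}^2\w(\omega_2)$. This vector is isotropic identically, so $\w(\omega_2)$ is orthogonal to itself and to $w_1$. Thus $q$ does not depend on $a_{12}$.

Once the variables with $i\geq3$ are fixed, $\omega_2$ is constant and $q$ is a nonzero polynomial. Otherwise the cusp vector proportional to $\w(\omega_2)$ would lie in every remaining $W_A$. But a vector $\sum_i\xi_i(f_i+\sum_ja_{ij}e_j)$ is independent of $a_{12},\dots,a_{1r}$ only if all $\xi_i$ vanish. So that cusp vector would lie in $U$, contrary to assumption.

By avoiding at most two further values at each step with $i\leq2$, we therefore reach the last step with $q$ a nonzero integer. A prime not dividing $q$ cannot divide $\w(\omega_0)$, so we let $h=|q|$. By \eqref{eq:norm}, $h\leq\delta^2\|\omega_0\|\|\omega_2\|$, where we may evaluate $\omega_0$ at the real value of $a_{12}$ that makes $\beta_{12}=0$.

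\emph{Step 3 (the size of $h$).}
Put $\ell_i=\log(Z^2/\mu_i)$, so that $\ell_i\geq\log Z\geq1$. An entry satisfying \eqref{eq:rounded} is at most
\[
Z^3e^{-\ell_i}(n\ell_i)^{C_1}\leq Z^3(C_1n)^{C_1}=:T .
\]
The entries with $i,j>\rho$ do not change, and they are also at most $T$. In the step for $a_{ij}$ we use only $\omega_s$ with $s+1\geq i$. For these, \eqref{eq:GS} gives $\lambda_{s+1}\cdots\lambda_r\geq r^{-r/2}e^{-r\ell_i}$. By induction and \eqref{eq:omegas},
\[
\delta\|\omega_s\|/\eps(x)\leq Z\,(r^2Te^{2\ell_i})^r .
\]
Hence $2+\log h\ll C_1^2n^2\ell_i$. Since $n\geq2$, we have $(2+\log h)^{C_0}\leq(n\ell_i)^{C_1}$ if $C_1$ is a large enough absolute constant. Lemma~\ref{lem:sieve} now gives an admissible value of $a_{ij}$ within $(n\ell_i)^{C_1}$ of the real value making $\beta_{ij}=0$. By \eqref{eq:triangular} and \eqref{eq:GS} this proves \eqref{eq:rounded}, and later choices do not alter $\beta_{ij}$.

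At the end $\w(\omega_0)$ is an integral vector which is nonzero modulo every prime, so $W_A$ is good.
\end{proof}

\section{Bounding the Bubbles}\label{s:upper}

We will often absorb logarithms by the elementary inequality
\begin{equation}\label{eq:absorb}
(a+\log y)^m\leq(a+m)^m\,y\qquad(a\geq0,\ m\geq1,\ y\geq1).
\end{equation}

\subsection{Good Lagrangians of Small Height}

\begin{proposition}\label{prop:relative}
Let $U$ be a primitive sublattice of a good Lagrangian, with $U\cap L=0$. Let $E^0$ be a lowest Lagrangian containing $U$ at the point $x$. Let $v$ be its cusp vector, $k$ its defect, and $H=k\max(1,\|v\|)$. Then
\[
\Psi_0(x)\,k\|v\|\leq\delta^2\hgt(U)^2\,(n\log3H)^{C_2n}.
\]
\end{proposition}
\begin{proof}
Let $W^0\supset U$ be good, and put $r=n+1-\rk U$. By \eqref{eq:norm} it suffices to find a good $W$ with $\hgt(W)\hgt(E^0)\leq\hgt(U)^2(n\log3H)^{C_2n}$. If $r=1$, then $W^0$ will do, by \eqref{eq:adjacent}. Assume $r\geq2$.

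\emph{Step 1 (parity).}
We find a Lagrangian $E\supset U$ and a number $\theta\geq1$ such that $(E\cap W^0)/U$ has even rank, and such that the minima of $E/U$ and the height of $E$ satisfy
\begin{equation}\label{eq:theta}
\mu_{r-1}\leq2r/\theta,\qquad \mu_r\leq3r^2\theta,\qquad \hgt(E)=\theta^2\hgt(E^0).
\end{equation}
If $E^0$ has the right parity, take $E=E^0$ and $\theta=1$, and use Lemma~\ref{lem:lowest} and transference. Otherwise let $\theta\geq1$ be the length of a shortest vector in the dual of $E^0/U$, let $E_1\subset E^0$ be its kernel, and let $E$ be the other Lagrangian containing $E_1$. The dual of $E_1/U$ is the projection of the dual of $E^0/U$ orthogonally to a shortest vector, so it has minimum at least $\theta/2$. Hence the minima of $E_1/U$ are at most $2r/\theta$. By \eqref{eq:adjacent}, $E/E_1$ has length $\theta$. This gives \eqref{eq:theta}.

\emph{Step 2 (local conditions).}
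Fix a prime $p$. Modulo $p$, the lattices $W^0/U$ and $E/U$ meet in an even dimension $2j$. Choose a hyperbolic basis $e_i',f_i'$ of $M_U$ in which the $e_i'$ span $E/U$. For a scalar $s$ let $W(s)$ be the Lagrangian spanned by
\[
e'_{2l}+sf'_{2l-1},\quad e'_{2l-1}-sf'_{2l}\quad(l\leq j),\qquad f'_i\quad(i>2j).
\]
We may change the $e_i'$ by an element of $\SL_r(\FF_p)$, and add an alternating combination of the $e_i'$ to the $f_i'$; both operations lift to $\ZZ$. In this way we can arrange that $W^0/U\equiv W(0)$ modulo $p$.

For $p=2$, let $W$ be the preimage of $W(2)$ in $M$. Then $k(W)$ is odd, $W\cap E=U$, and the index $N$ of \S\ref{ss:move} is $2^{2j}\leq2^r$. Now let $p$ be odd. For generic $s\in\overline{\FF}_p$, the Lagrangian $W(s)$ is transverse to $E/U$, and its preimage meets $P$ trivially because this holds for $s=0$. As $p\nmid N$, that preimage is $\tau_AW$ for some $A$ over $\overline{\FF}_p$. So the polynomial $\w(\omega_0)$ is nonzero modulo $p$.

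\emph{Step 3 (rounding).}
Any cusp vector $v'\neq v$ has $\|v\|\|v'\|\geq1$, so $\eps(x)\geq\min(\|v\|,\|v\|^{-1})$. Hence $\delta\hgt(E)/\eps(x)\leq\theta^2H^2$. Apply Lemma~\ref{lem:round} with $\rho=r$ and $Z=3r^22^r\theta^2H^2$. For $i<r$ put $y=2r/(\theta\mu_i)\geq1$. By \eqref{eq:theta} and \eqref{eq:absorb},
\[
|\beta_{ij}|\leq6r^3y^{-1}\bigl(n\log(Z^3y)\bigr)^{C_1}\leq(n\log 3H\theta)^{O(1)} .
\]
By \eqref{eq:omegas}, the resulting good Lagrangian satisfies
\[
\hgt(W_A)\hgt(E^0)=\theta^{-2}N\hgt(U)^2\det(1+\beta^T\beta)^{1/2}\leq\hgt(U)^2\,\theta^{-2}(n\log3H\theta)^{O(n)} .
\]
One more use of \eqref{eq:absorb} removes $\theta$.
\end{proof}

From now on $\Theta=n^{C_3n}D$, where $C_3$ is large enough for the two estimates \eqref{eq:thick} and \eqref{eq:cusp} below. Take $U=0$ in the proposition. Since $k\|v\|=H\min(1,\|v\|)\geq H\eps(x)$, inequality \eqref{eq:absorb} gives
\begin{equation}\label{eq:thick}
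\Psi_0(x)\,\eps(x)\leq\Theta\qquad\text{for all }x\in\Hcal^{n+1}.
\end{equation}

\subsection{Inside a Cusp}

For a cusp vector $v$ let $m(v)$ be the least value of $[v,w]$ for $w\in\Gamma_0w_\infty$. Call a Lagrangian $E$ \emph{cyclic} if, for every prime $p$, the intersection $I_p$ of $E$ and $P$ in $M/pM$ has dimension at most $1$.

\begin{lemma}\label{lem:cyclic}
Let $v$ be a cusp vector.
\begin{enumerate}
\item If $W$ is good and $v\notin W$, then the saturation $E$ of $(W\cap v^\perp)+\ZZ v$ is cyclic, and $k(E)$ divides $[v,\w(W)]$.
\item Let $E\ni v$ be cyclic. For a complement $W'$ of $\ZZ v$ in $E$, let $W$ be the other Lagrangian containing $W'$. Then $[v,\w(W)]=k(E)$, and $p$ divides $k(W)$ exactly when $0\neq I_p\subset W'$ modulo $p$. Some such $W$ is good, so $m(v)\leq k(E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases $W'=W\cap v^\perp$ is a primitive sublattice of corank one in $W$ and in $E$. Write $W=W'+\ZZ f$. The definition of $\w$ gives
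\[
[v,\w(W)]=[E:W'+\ZZ v]\cdot k(E)\cdot|\ip{v}{f}| .
\]
In (1), $W'$ meets $P$ trivially modulo every prime, so $E$ is cyclic. In (2), the index is $1$ and $\ip vf=\pm1$. Since $P\subset v^\perp$, we get $W\cap P=W'\cap I_p$ modulo $p$. The complements $W'$ form a torsor under $\Hom(E/\ZZ v,\ZZ)$. For each of the finitely many $p$ with $I_p\neq0$, those containing $I_p$ form an affine hyperplane modulo $p$, or the empty set if $v$ spans $I_p$. The Chinese remainder theorem gives a good $W$.
\end{proof}

\begin{proposition}\label{prop:cusp}
For every cusp vector $v$ and every $x$,
\begin{equation}\label{eq:cusp}
\Psi_0(x)\leq\Theta\|v\|_x+m(v)/\|v\|_x .
\end{equation}
\end{proposition}
\begin{proof}
Put $m=m(v)$. If $m=0$, then $v\in\Gamma_0w_\infty$ and the claim is clear. Otherwise Lemma~\ref{lem:cyclic} gives a cyclic $E\ni v$ with $k(E)=m$.

Change coordinates by a real isometry of $L_\RR$ so that $v=(1,0,0)$. Modulo $v$, the space $E_\RR$ is the graph of an orthogonal map of $V$. After a further isometry we may assume $E_\RR=\{(a,z,0;z)\}$. The hyperplanes of $E_\RR$ not containing $v$ are $\{(\ip{z}{\eta},z,0;z):z\in V\}$ for $\eta\in V$. The complements of $\ZZ v$ in $E$ correspond to the $\eta$ in a coset of the lattice $\Omega=(\pr E)^\#$. Write $W'_\eta\subset W_\eta$ for the lattices of Lemma~\ref{lem:cyclic}(2). The vector $\hat\eta$ is orthogonal to $W'_\eta$, so $\w(W_\eta)=m\hat\eta$.

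Let $R$ be the largest distance from a point of $V$ to the set of $\eta$ with $W_\eta$ good. By \eqref{eq:coords}, it suffices to prove $mR^2\leq\Theta$.

\emph{Step 1 (a dense quotient of $\Omega$).}
The good $\eta$ are those avoiding one affine hyperplane modulo each of finitely many primes. Choose a basis $\xi_1,\dots,\xi_n$ of $\Omega$ as follows: if $\Omega_s$ is the span of the first $s$ vectors, then $\xi_s$ is a shortest nonzero vector of $\Omega/\Omega_{s-1}$, say of length $\nu_s$. Let $h_s$ be the product of the primes whose hyperplane is invariant under $\Omega_{s-1}$.

To approximate a point of $V$, choose the coefficients of $\xi_n,\dots,\xi_1$ in that order. The coefficient of $\xi_s$ must avoid one class modulo each prime whose hyperplane is invariant under $\Omega_{s-1}$ but not under $\Omega_s$. Lemma~\ref{lem:sieve} gives $R\leq\sum_s\nu_s(2+\log h_s)^{C_0}$. Fix $s$ with
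\[
\nu_s\geq R\,n^{-1}(2+\log h_s)^{-C_0}.
\]

\emph{Step 2 (applying Proposition~\ref{prop:relative}).}
Fix a good $\eta$ and work at the point $x=\eta+2i_n$. There $\|v\|=1/2$, and $\Psi_0(x)=2m$ by \eqref{eq:coords} and the definition of $m$. Vectors of $W'_\eta$ are orthogonal to $X$, so they have norm $2|z|$. Thus $W'_\eta$ is isometric to the Euclidean dual of $\Omega$, and it meets $L$ trivially.

For any primitive $U\subset W'_\eta$, a lowest Lagrangian $E^0\supset U$ contains $v$, by Lemma~\ref{lem:lowest}. With $k=k(E^0)$, Proposition~\ref{prop:relative} gives
\begin{equation}\label{eq:mk}
mk\leq\delta^2\hgt(U)^2(n\log3k)^{C_2n}.
\end{equation}
If $R<1$, take $U=0$; then \eqref{eq:absorb} gives $m\leq\Theta$.

If $R\geq1$, let $U$ be the annihilator of $\Omega_{s-1}$. For $p\mid h_s$, invariance of the hyperplane means that $I_p\subset U+\ZZ v$ modulo $p$. So $E^0$ meets $P$ modulo $p$, and $h_s$ divides $k$. As $U$ is dual to $\Omega/\Omega_{s-1}$, Minkowski's theorem gives
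\[
\hgt(U)\leq(\sqrt n/\nu_s)^{n-s+1}\leq R^{-1}\bigl(n^2(2+\log k)^{C_0}\bigr)^n .
\]
Now \eqref{eq:mk} yields $mR^2\leq\delta^2k^{-1}(n\log3k)^{O(n)}\leq\Theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose a bubble of curvature $\kappa\geq1$ meets $B$ at $x$. Let $w=gw_\infty$, with $g\in\Gamma$, be its vector. Then $w$ and $w_\infty$ are both minimal at $x$, and $[w,w_\infty]=\kappa^2$. The vector $X_0=(w+w_\infty)/\kappa$ defines a point $x_0$, the top of the bubble. The function $\log\Psi$ is $1$-Lipschitz, so
\[
\Psi(x)\leq e^{\operatorname{dist}(x,x_0)}\Psi(x_0)<[X,X_0]\,\Psi(x_0)=\frac{2\Psi(x)}{\kappa}\Psi(x_0).
\]
Thus $\kappa<2\Psi(x_0)$. Since $\Psi$ is $\Gamma$-invariant, \eqref{eq:thick} gives
\[
\kappa\,\eps(x_0)\leq2\Theta,\qquad \kappa\,\eps(g^{-1}x_0)\leq2\Theta .
\]
If either value of $\eps$ is $1$, we are done. Otherwise they are attained by vectors $v\in L$ and $v'\in gL$ of norm less than $1$ at $x_0$. By \eqref{eq:integral} these isotropic vectors are orthogonal, hence proportional. So the situation is symmetric in $w_\infty$ and $w$. After applying $g^{-1}$ if necessary, we may assume that $m_1=[v,w_\infty]$ is at most $m_2=[v,w]$. We have
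\[
m_1+m_2=\kappa\|v\|_{x_0}\leq2\Theta .
\]
Also $m_1>0$, because $\|v\|_{x_0}<1\leq\kappa=\|w_\infty\|_{x_0}$.

Change coordinates so that $v=(1,0,0)$. Then $w_\infty$ becomes $m_1\hat\eta_1$, $w$ becomes $m_2\hat\eta_2$, and $x$ becomes some $z+ti_n$. By \eqref{eq:coords} and Proposition~\ref{prop:cusp},
\[
m_1(|z-\eta_1|^2+t^2)=m_2(|z-\eta_2|^2+t^2)=t\Psi(x)\leq\Theta+m(v)t^2\leq\Theta+m_1t^2 .
\]
Hence $|z-\eta_2|\leq|z-\eta_1|$ and $m_1|z-\eta_1|^2\leq\Theta$. Therefore
\[
\kappa^2=m_1m_2|\eta_1-\eta_2|^2\leq4m_2\Theta\leq8\Theta^2 .
\]
This is the curvature bound.

The bubbles are locally finite, so a geodesic from the interior of $B$ to a point outside $B$ crosses a bubble that meets $B$. Thus $B$ is cut out by the bubbles that meet it, and the set in the theorem is the part of the interior of $B$ lying over $F$. It is a fundamental domain because the translates of $B$ tile $\Hcal^{n+1}$ and the stabilizer of $B$ is $\Gamma_\infty$. Any two tiles are joined by a chain of tiles sharing sides, which gives the generators. \qed

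\section{Small Bubbles}\label{s:lower}

In this section $n$ is fixed and $\Ocal=\ZZ[\Lambda]$, so that $\Gamma=\Gamma_0$. We consider sequences of such orders, and the symbols $O$, $o$ and $\gg$ refer to the sequence.

\subsection{A Criterion}

\begin{proposition}\label{prop:criterion}
Let $1\leq\rho\leq n-1$. Suppose each order of the sequence comes with a primitive isotropic $E_0\subset M$ of rank $\rho$ such that $E_0\cap L=0$ and $E_0\subset P+pM$ for some prime $p$. Give $E_0$ the norm $2|\pr(\cdot)|$. Suppose that its successive minima tend to $0$ and that $\delta\hgt(E_0)=O(1)$. Put $\Phi=\hgt(E_0)^{-2}$, so that $\Phi\gg D$.
\begin{enumerate}
\item We have $S(\Ocal)\geq(1-o(1))\Phi$.
\item Let $k$ be a constant. Suppose there is also a cusp vector $v\perp E_0$ with $m(v)=O(1)$, such that every Lagrangian containing $E_0$ and $v$ has defect at least $k$. Then $S(\Ocal)\geq(1-o(1))\sqrt k\,\Phi$.
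\end{enumerate}
\end{proposition}
\begin{proof}
The projection of $E_0$ to $L_\RR$ is positive definite of rank $\rho$. So $Y=\{x:X\perp E_0\}$ is a hyperbolic subspace of dimension $n+1-\rho\geq2$. For $x\in Y$ the norm $\|\cdot\|_x$ restricts to the given norm on $E_0$.

For each $w\in\Gamma w_\infty$ choose a good $W$ with $\w(W)=w$. Since $E_0\subset P+pM$, we have $W\cap E_0=0$. Form $\bar\omega$ as in \eqref{eq:project}, and let $\bar w=\pm\w(\bar\omega)$ be in the closed future cone. This is a nonzero isotropic vector of $L\cap E_0^\perp$. By \eqref{eq:project} and \eqref{eq:norm},
\begin{equation}\label{eq:dominate}
\|w\|_x\geq\Phi\|\bar w\|_x\qquad\text{for all }x\in Y .
\end{equation}
Fix $t\geq2$ and let $Y_t=\{x\in Y:\eps(x)\geq1/t\}$. The estimates below are uniform for $x\in Y_t$ and $w$ minimal at $x$.

\emph{Step 1 (near equality in \eqref{eq:dominate}).}
By \eqref{eq:thick} we have $\|w\|=O(\delta^2)$. Hence $\|\bar w\|=O(1)$ and $\|\bar\omega\|=O(\hgt(E_0))$. In particular the Lagrangian $\overline W/E_0$ of $M_{E_0}$ has bounded height.

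By \eqref{eq:norm}, every Lagrangian of $M_{E_0}$ has height at least $1/(t\delta\hgt(E_0))\gg1$. By Lemma~\ref{lem:lowest} and transference, a lowest one has bounded successive minima, so its first minimum is $\gg1$. The quotient of $M_{E_0}$ by it is its dual, which has minimum at least $1$. So $M_{E_0}$ has minimum $\gg1$ and covolume $1$, and it has a basis of bounded vectors. In such a basis there are only finitely many possibilities for the quadratic form and for $\overline W/E_0$. We can therefore choose a complementary Lagrangian $E/E_0$ with a bounded basis.

Now $W\cap E=0$. The first $\rho$ minima of $E$ are those of $E_0$, and the others are bounded above and away from $0$. In the notation of \S\ref{ss:move}, with $U=0$, we have $\omega_\rho=\pm\bar\omega$ at $A=0$. So \eqref{eq:omegas} shows that $N$ and $\beta_{>\rho}$ are bounded. Since $W$ is good, Lemma~\ref{lem:round} applies with $Z=O(1)$. It gives a good $W_A$ with the same $\beta_{>\rho}$, and with $\beta_{ij}=o(1)$ for $i\leq\rho$. By \eqref{eq:omegas}, $\hgt(W_A)=(1+o(1))\Phi\|\bar\omega\|$. As $w$ is minimal,
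\[
\|w\|\leq(1+o(1))\Phi\|\bar w\| .
\]

\emph{Step 2 (the position of $w$).}
Let $w^Y$ be the orthogonal projection of $w$ to the span of $Y$, and put $y=w^Y-\Phi\bar w$. By \eqref{eq:dominate}, $y$ lies in the closed future cone. By Step 1, $[X,y]=o(\Phi)$, and so $\|y\|=o(\Phi)$. The vector $w-w^Y$ is orthogonal to $X$, so
\[
\|w-w^Y\|^2=2Q(w-w^Y)=-2Q(w^Y)=o(\Phi^2).
\]
Thus $\|w-\Phi\bar w\|=o(\Phi)$. If $w$ and $w'$ are both minimal at $x$, it follows that
\begin{equation}\label{eq:jump}
[w,w']=\Phi^2\bigl([\bar w,\bar w']+o(1)\bigr).
\end{equation}

\emph{Step 3 (a jump across a side).}
A cusp vector of norm less than $1$ at a point of $Y$ is orthogonal to $E_0$, since $E_0$ is spanned over $\QQ$ by vectors of norm less than $1$. So $Y_t$ is obtained from $Y$ by removing a locally finite family of open horoballs with disjoint closures. As $\dim Y\geq2$, it is connected. It is not contained in a horoball of $Y$. Otherwise the connected complement of that horoball would lie in one removed horoball, and two horoballs cannot cover $Y$.

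Let $v$ be a cusp vector such that $\bar w\in\ZZ v$ for some $w$ minimal at a point of $Y_t$. Color the tile of $w$ red if $\bar w\in\ZZ v$, and blue otherwise. The points of $Y_t$ in red tiles have $\|v\|\leq\|\bar w\|=O(1)$, so they lie in a horoball. Hence both colors meet $Y_t$, and by connectedness some $x\in Y_t$ lies in tiles of both colors. The tiles containing $x$ are linked by common sides. So there are a red $w$ and a blue $w'$, both minimal at $x$, whose tiles share a side. Since $[\bar w,\bar w']\geq1$, equation \eqref{eq:jump} proves (1).

For (2), fix $t$ so large that $\Theta/t\leq\Phi/2$, and take $x\in Y$ with $\|v\|_x=1/t$. Then $x\in Y_t$, and Proposition~\ref{prop:cusp} gives $\Psi(x)\leq\Phi/2+O(1)<\Phi$. If $w$ is minimal at $x$, then $\|\bar w\|<1$ by \eqref{eq:dominate}, so $\bar w\in\ZZ v$. The preceding paragraph therefore applies to this $v$. For red $w$ the Lagrangian $\overline W$ contains $E_0$ and $v$, so $\bar w$ is at least $k$ times $v$. Thus $[\bar w,\bar w']\geq k$ in \eqref{eq:jump}.
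\end{proof}

To construct $E_0$ we use a theorem of Nikulin \cite[Theorem 1.14.2]{Nikulin}. An even indefinite lattice whose rank exceeds the number of generators of its discriminant group by at least $2$ is unique in its genus, and every automorphism of its discriminant form lifts to an isometry. This applies to $L$.

\begin{lemma}\label{lem:approx}
Let $g_p$ be an isometry of $L\otimes\QQ_p$. There is an isometry $g$ of $L_\QQ$ such that $gg_p^{-1}$ preserves $M\otimes\ZZ_p$, and $g$ preserves $M\otimes\ZZ_q$ for all primes $q\neq p$.
\end{lemma}
\begin{proof}
Let $M'$ be the lattice with completion $g_p^{-1}(M\otimes\ZZ_p)$ at $p$ and the same completions as $M$ elsewhere. It is even unimodular and contains $P$ primitively. The complement $L'$ of $P$ in $M'$ is in the genus of $L$, and gluing identifies both discriminant forms with that of $\Lambda$. By Nikulin's theorem some isometry $g:L'\to L$ respects these identifications. It carries $M'$ to $M$.
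\end{proof}

Given $g_p$ and a subspace $V_1\subset\Lambda_\QQ$, we will take
\begin{equation}\label{eq:E0}
E_0=M\cap\{(gz;z):z\in V_1\}.
\end{equation}
This is primitive isotropic, and $E_0\cap L=0$. At primes $q\neq p$, the lattice $\pr E_0$ agrees with $\Lambda^\#\cap V_1$. At $p$, both $\pr E_0$ and the condition $E_0\subset P+pM$ can be computed with $g_p$ in place of $g$.

\subsection{The Case of Clifford Orders}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
Suppose there is a sequence of Clifford orders with $S(\Ocal)/D\to0$. Passing to a subsequence, we may assume that $d_i\to\infty$ for $i$ in a set $I$, and that the other $d_i$ are constant. Since $S(\Ocal)\geq1$, the set $I$ is not empty. Put $\rho=|I|$.

For $i\in I$ choose $\epsilon_i\in\{0,1,2,3\}$ such that $d_i+\epsilon_i^2$ is even but not divisible by $16$. Put $z_i=\gamma_i/(2d_i)\in\Lambda^\#$ and $\alpha_i=(z_i;z_i)\in M$, and define
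\[
u_i=(\gamma_i+\epsilon_i;0)-(d_i+\epsilon_i^2)\alpha_i-2\sum_{j\in I,\ j>i}\epsilon_i\epsilon_j\alpha_j .
\]
The $\alpha_i$ span an isotropic lattice, and $\ip{\alpha_j}{(\gamma_i+\epsilon_i;0)}$ is $1$ for $i=j$ and $0$ otherwise. From this one checks that $Q(u_i)=0$ and $\ip{u_i}{u_j}=0$.

Modulo $2M$ we have $u_i\equiv(\gamma_i+\epsilon_i;0)$, so the $u_i$ are linearly independent there. Since $\frac12\Lambda\subset\Lambda^\#$, the vector $(\gamma_i+\epsilon_i;\gamma_i+\epsilon_i)$ lies in $2M$. Hence $u_i\in P+2M$. The vectors $\pr u_i$ are triangular in the $z_j$, with diagonal entries $-(d_i+\epsilon_i^2)$.

So the $u_i$ span the graph of an isometric embedding of $V_1=\sum_{i\in I}\QQ z_i$ into $L_\QQ$. Extend it by Witt's theorem to an isometry $g_2$, and define $E_0$ by \eqref{eq:E0} with $p=2$. Then $E_0\subset P+2M$, and $\pr E_0$ has index at most $8^\rho$ in $\sum_{i\in I}\ZZ z_i$. As $2|z_i|=d_i^{-1/2}$, the minima of $E_0$ tend to $0$, and
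\[
\delta\hgt(E_0)\leq8^\rho\prod_{i\notin I}\sqrt{d_i}=O(1).
\]
Proposition~\ref{prop:criterion} gives $S(\Ocal)\gg D$, a contradiction.
\end{proof}

\subsection{The Case of Maximal Orders}\label{ss:maximal}

We first give a construction of rank one. Let $\Lambda_0\subset\Lambda$ be a primitive sublattice of rank $n-1$, with fixed discriminant $D_0$ and covolume $\delta_0$, and let $D\to\infty$. Let $p$ be a fixed odd prime that divides $D$ exactly once and does not divide $D_0$. A generator $z_0$ of $\Lambda^\#\cap\Lambda_0^\perp$ has $2|z_0|=\delta_0/\delta$, and it generates the $p$-part of $\Lambda^\#/\Lambda$.

Take $V_1=\QQ z_0$, and let $g_p$ be the reflection in $z_0$. Over $\ZZ_p$ the vector $(-z_0;z_0)$ is not in $M$, while
\[
p(-z_0;z_0)=(0;2pz_0)-p(z_0;z_0)\in P+pM .
\]
So \eqref{eq:E0} defines a lattice with $\pr E_0=\ZZ\,pz_0$ which satisfies the hypotheses of Proposition~\ref{prop:criterion}, and
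\begin{equation}\label{eq:rankone}
\Phi=\delta^2/(p\delta_0)^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
It remains to find such lattices for which $\ZZ[\Lambda]$ is maximal. Let $\Lambda$ have tridiagonal Gram matrix with diagonal $(2,\dots,2,2s,2u)$ and off-diagonal entries $-1$. Let $\Lambda_0$ be spanned by the first $n-1$ basis vectors. Then
\[
D_0=2s(n-1)-(n-2),\qquad D=2uD_0-(n-1).
\]
With the choices below, the first basis vector has length $1$. We identify it with $1\in V$.

If $n$ is even, take $s=1$, so that $D_0=n$, and fix an odd prime $p\nmid n$. By Dirichlet's theorem there are infinitely many $u$ for which $D=p\ell$ with $\ell$ prime.

If $n$ is odd, choose $s$ so that $D_0$ is prime. Fix distinct odd primes $p,p'$ that are nonresidues modulo $D_0$. Choose $b\in\{p,pp'\}$ so that $-b(n-1)/2$ is a nonresidue. There are infinitely many $u$ for which $D=2b\ell$ with $\ell$ prime, and each such $\ell$ is a nonresidue. By quadratic reciprocity, the signed discriminant $(-1)^{(n-1)/2}D_0$ of $\Lambda_0$ is then a nonsquare modulo every odd prime dividing $D$.

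We check that $\ZZ[\Lambda]=\Clf(\Lambda)_+$ is maximal at every prime $q$ when $\ell$ is large. If $q$ is not an odd prime dividing $D$, the form is regular or semiregular at $q$. Its even Clifford algebra is then an Azumaya algebra over an \'etale $\ZZ_q$-algebra \cite[Chapter IV]{Knus}, hence maximal.

Let $q$ be an odd prime dividing $D$. Splitting off a hyperbolic plane replaces the even Clifford algebra by one over which it is a $2\times2$ matrix ring. For even $n$ we are left with a binary form whose discriminant has valuation $1$. Its even Clifford algebra is the ring of integers of a ramified quadratic extension of $\QQ_q$. For odd $n$ we are left with the sum of the norm form of the unramified quadratic extension and a form of rank one and valuation $1$. Its even Clifford algebra is the maximal order of the quaternion division algebra. In both cases the order is maximal at $q$.
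\end{proof}

\subsection{The Case of Large Dimension}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(3)]
Let $\Ocal=\ZZ[i_1,\dots,i_{n-2},\sqrt d\,i_{n-1}]$, where $d\to\infty$ through integers divisible by $3$ exactly once. Apply the construction of \S\ref{ss:maximal} with $p=3$ and $\Lambda_0=\ZZ+\ZZ i_1+\dots+\ZZ i_{n-2}$. Then $D=2^nd$, and $\Phi=d/9$ by \eqref{eq:rankone}. The isometry $g$ preserves $L$, because $g_3$ preserves $L\otimes\ZZ_3$.

\emph{Step 1 (a distant lattice).}
The genus of $\Lambda_0$ is a rescaling of the genus of odd unimodular lattices of rank $n-1$. By the mass formula \cite[Chapter II, \S9]{MH}, its class number $h$ is at least $n^{c'n^2}$ for large $n$, with $c'>0$ absolute. Put $k=\lceil h^{1/(2n)}\rceil$.

A lattice of rank $n-1$ has at most $j^{n-1}$ sublattices of index $j$, and equally many superlattices. Since $\sum_{j<k}j^{2(n-1)}<h$, there is a lattice $\Lambda'$ in the genus of $\Lambda_0$ such that $\Lambda_0^\#$ and $\Lambda'^\#$ have no isometric sublattices of index less than $k$.

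By Nikulin's theorem, $L_0=\ZZ\times\Lambda_0\times\ZZ$ is isometric to the sum of $\Lambda'$ and a hyperbolic plane. So it contains a cusp vector $v_0$ with $(L_0\cap v_0^\perp)/\ZZ v_0\cong\Lambda'$. The lattice $\Lambda_0$ is unimodular at $3$. So by applying a translation by $\Lambda_0$ and exchanging the outer coordinates, if necessary, we may assume that $m_0=[v_0,w_\infty]$ is prime to $3$. These choices do not depend on $d$. Let $v=\pm gv_0$ be a cusp vector; it is orthogonal to $E_0$.

\emph{Step 2 ($m(v)$ is bounded).}
Lemma~\ref{lem:cyclic}(1), applied to $W_\infty$ and $v_0$, gives a cyclic Lagrangian $E_1$ that contains $v_0$ and $(z_0;z_0)$ and has defect dividing $m_0$. The Lagrangian $E_2=M\cap gE_{1,\QQ}$ contains $v$. At primes other than $3$ it has the same position relative to $P$ as $E_1$.

The lattice $M$ splits off the hyperbolic plane containing $(z_0;z_0)$, and $E_1$ splits accordingly. The reflection $g_3$ affects only that summand, where over $\ZZ_3$ it replaces $(z_0;z_0)$ by $3(-z_0;z_0)$. So $3$ divides $k(E_2)$ exactly once. Thus $E_2$ is cyclic, and $m(v)\leq3m_0$ by Lemma~\ref{lem:cyclic}(2).

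\emph{Step 3 (the defects are large).}
Let $E$ be a Lagrangian containing $E_0$ and $v$. If $(y;z)\in E$ and $z\in\Lambda_0^\#$, then $g^{-1}y$ lies in the dual of $L$ and is orthogonal to $v_0$ and $z_0$. So it defines a vector of $\Lambda'^\#$, of length $|z|$. This embeds $\pr E\cap\Lambda_0^\#$ isometrically in $\Lambda'^\#$. Its index in $\Lambda_0^\#$ is at most $k(E)$, and its index in $\Lambda'^\#$ is the same, since the two covolumes agree. Hence $k(E)\geq k$.

Proposition~\ref{prop:criterion}(2) now gives
\[
S(\Ocal)\geq(1-o(1))\frac{\sqrt k}{9\cdot2^n}\,D .
\]
Since $k\geq n^{c'n/2}$, this exceeds $n^{cn}D$ for a suitable absolute $c>0$, once $n$ is large and $d$ is large in terms of $n$.
\end{proof}

\section{Additional Questions}

For rings of integers of imaginary quadratic fields, \eqref{eq:martin} determines Swan's number up to a power of $\log D$. Proposition~\ref{prop:criterion} suggests that for $n\geq3$ the answer depends on the shape of $\Lambda$ as well as on its ramification.

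\begin{question}
Is there a formula for $S(\Ocal)$, up to a power of $\log D$, for every order in dimension $n\geq3$?
\end{question}

The constant $C$ comes from a sieve, and we have not computed it. The constant $c_n$ in Theorem~\ref{thm:sharp}(1) comes from a compactness argument.

\begin{question}
What are the best constants for small $n$? Does the logarithm of $\sup_{\Ocal}S(\Ocal)/D(\Ocal)$, divided by $n\log n$, tend to a limit?
\end{question}

\begin{thebibliography}{EGM88}

\bibitem[Bab86]{Babai} L. Babai, \emph{On Lov\'asz' lattice reduction and the nearest lattice point problem}, Combinatorica \textbf{6} (1986), 1--13.

\bibitem[Ban93]{Ban} W. Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. \textbf{296} (1993), 625--635.

\bibitem[Che24]{Chenevier} G. Chenevier, \emph{Unimodular hunting}, arXiv:2410.18788.

\bibitem[DHIL]{DHIL} T. Dupuy, A. Hilado, C. Ingalls and A. Logan, \emph{The basic theory of Clifford-Bianchi groups for hyperbolic $n$-space}, arXiv:2407.19122.

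\bibitem[EGM87]{EGM87} J. Elstrodt, F. Grunewald and J. Mennicke, \emph{Vahlen's group of Clifford matrices and spin-groups}, Math. Z. \textbf{196} (1987), 369--390.

\bibitem[EGM88]{EGM88} J. Elstrodt, F. Grunewald and J. Mennicke, \emph{Arithmetic applications of the hyperbolic lattice point theorem}, Proc. London Math. Soc. (3) \textbf{57} (1988), 239--283.

\bibitem[HR74]{HR} H. Halberstam and H.-E. Richert, \emph{Sieve methods}, Academic Press, 1974.

\bibitem[Knu91]{Knus} M.-A. Knus, \emph{Quadratic and Hermitian forms over rings}, Springer, 1991.

\bibitem[LM16]{LM} H. Li and G. A. Margulis, \emph{Effective estimates on integral quadratic forms: Masser's conjecture, generators of orthogonal groups, and bounds in reduction theory}, Geom. Funct. Anal. \textbf{26} (2016), 874--908.

\bibitem[MP16]{MP} K. Madapusi Pera, \emph{Integral canonical models for spin Shimura varieties}, Compos. Math. \textbf{152} (2016), 769--824.

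\bibitem[Mar21]{Martin} D. E. Martin, \emph{Bounds on entries in Bianchi group generators}, arXiv:2110.06973.

\bibitem[MH73]{MH} J. Milnor and D. Husemoller, \emph{Symmetric bilinear forms}, Springer, 1973.

\bibitem[Nik80]{Nikulin} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980), 103--167.

\bibitem[Sch85]{Schlickewei} H. P. Schlickewei, \emph{Kleine Nullstellen homogener quadratischer Gleichungen}, Monatsh. Math. \textbf{100} (1985), 35--45.

\bibitem[Swa71]{Swan} R. G. Swan, \emph{Generators and relations for certain special linear groups}, Advances in Math. \textbf{6} (1971), 1--77.

\bibitem[Vaa87]{Vaaler} J. D. Vaaler, \emph{Small zeros of quadratic forms over number fields}, Trans. Amer. Math. Soc. \textbf{302} (1987), 281--296.

\end{thebibliography}

\end{document}
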